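\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\dq}{\overline{\partial}}
\newcommand{\hs}{\overline{*}}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\im}{Im}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\title[$L^2$-cohomology and rational singularities]
{A local proof of Ruppenthal's theorem on $L^2$-cohomology and rational singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ruppenthal proved that the $L^2$-$\dq_s$-cohomology of $(0,q)$-forms on a holomorphically convex
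domain in a singular complex space agrees with the Dolbeault cohomology of a resolution.
We give a short proof of this theorem which applies to every open set.
It consists of solving two $\dq$-equations with compact support on a small ball, followed by a
Mayer--Vietoris argument. It requires neither topological Serre duality on singular spaces nor
any Hausdorff property of global cohomology groups.
\end{abstract}

\maketitle

\section{Introduction}

On a complex manifold, the cohomology of the structure sheaf can be computed from the
$\dq$-complex of locally square-integrable forms. This is what makes the $L^2$-estimates of
H\"ormander \cite{H} a source of cohomological results. On a singular space one can still
consider square-integrable forms on the regular part. The metric is then incomplete, so $\dq$ has
several closed extensions, and for each of them one has to find out what its cohomology is.

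Answers are usually given in terms of a resolution of singularities. For projective varieties,
Pardon and Stern \cite{PS} treated the maximal extension on $(n,q)$-forms and, by duality, the
minimal extension on $(0,q)$-forms. Compact spaces and isolated singularities were studied further in
\cite{OV2} and \cite{R2}. The present paper concerns the theorem of Ruppenthal \cite{R3} on the
minimal extension for non-compact spaces with arbitrary singularities.

\medskip
We need some notation. Let $X$ be a Hermitian complex space, that is, a reduced complex space
with countable topology whose regular part carries a metric $g$ which, near each point of $X$,
is induced by a smooth Hermitian metric under an embedding into some $\C^N$.
A resolution of singularities is a proper modification $\pi:M\to X$ with $M$ smooth.
For $V\subset X$ we put $V^*=V\setminus\Sing X$. If $V$ is open, $L^{p,q}_{loc}(V)$ is the
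Fr\'echet space of $(p,q)$-forms on $V^*$ which are square-integrable over $K^*$ for all compact
$K\subset V$. A \emph{test form} on $V^*$ is a smooth form with compact support in $V^*$.
The operator
\[
\dq_s: L^{p,q}_{loc}(V)\longrightarrow L^{p,q+1}_{loc}(V)
\]
is the closure of $\dq$ acting on test forms. Its domains form sheaves $\FF^{p,q}$ on $X$.
We write $H^{p,q}_{s,loc}(V)$ for the cohomology of $\Gamma(V,\FF^{p,*})$, with the quotient
topology from $\ker\dq_s\subset L^{p,q}_{loc}(V)$, and $H^{p,q}_{s,cpt}(V)$ for the
cohomology of $\Gamma_{cpt}(V,\FF^{p,*})$.

\begin{thm}\label{thm:main}
Let $\pi:M\to X$ be a resolution of singularities of a Hermitian complex space.
For every open set $\Omega\subset X$ and every $q\geq0$, the map
\begin{equation}\label{eq:main}
H^q\big(\pi^{-1}(\Omega),\OO_M\big)\longrightarrow H^{0,q}_{s,loc}(\Omega)
\end{equation}
given by push-forward of forms is an isomorphism of topological vector spaces.
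\end{thm}

For holomorphically convex $\Omega$, this is \cite[Theorem 1.1]{R3}. The convexity assumption is
still present in the recent account \cite[Section 1]{R4}. Without it, the two spaces in
\eqref{eq:main} need not be Hausdorff. We recover the following consequences from \cite{R3}.

\begin{cor}\label{cor:one}
The cohomology sheaves of $(\FF^{0,*},\dq_s)$ are the sheaves $R^q\pi_*\OO_M$.
In particular, the $\dq_s$-closed functions are the weakly holomorphic functions.
\end{cor}

\begin{cor}\label{cor:two}
The points of $X$ at which $0\to\OO_X\to\FF^{0,0}\to\FF^{0,1}\to\cdots$ is exact are precisely
the rational points.
\end{cor}

The proof in \cite{R3} dualizes a comparison theorem for $(n,q)$-forms over the whole of $\Omega$.
For this it develops Serre duality for unbounded operators between Fr\'echet and (LF)-spaces,
and then shows that the cohomology groups involved are Hausdorff. The second step uses a theorem
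of Prill \cite{P}, a comparison of Fr\'echet sheaf structures, and a closed range theorem on (LF)-spaces.

We avoid these steps. The $L^2$-Dolbeault complex of $M$ is a subcomplex of $\FF^{0,*}$, and we show
that the quotient is exact. It is enough to check this on sections with compact support in a small ball.
There, the dual cohomology groups vanish in positive degree, so that all ranges are closed automatically.
Besides basic sheaf theory and functional analysis, we use three classical theorems about forms on manifolds,
stated in Section \ref{ssec:classical}: H\"ormander's existence theorem, Grauert--Riemenschneider vanishing,
and Serre's original duality. No result of \cite{R3} is used.

Most of the individual devices are known. Passing from $(n,q)$-forms to $(0,n-q)$-forms by duality is
the strategy of \cite{PS} and \cite{R3}, and {\O}vrelid and Vassiliadou \cite{OV1} used duality to find
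compactly supported solutions on singular spaces. Our cut-off functions and our complete metric are those of
\cite{PS}. Shentu and Zhao \cite{SZ} observed that Demailly's form of H\"ormander's theorem gives
the local $(n,q)$-theory directly. The gluing step is the familiar Mayer--Vietoris argument for compact
supports (compare \cite[\S5]{BT}, and \cite{B} for the general theory of cosheaves).
Our contribution is to apply it to the quotient complex, which makes the duality argument local.

\medskip
Section \ref{sec:prelim} sets up the two complexes, Section \ref{sec:cpt} contains the local statement
and the gluing lemma, and Section \ref{sec:proof} concludes the proof. At the end we add a condensed
proof of the duality theorem of \cite{R3}, on which nothing else in this paper depends.

\section{Preliminaries}\label{sec:prelim}

\subsection{Conventions}

All our complexes split over the irreducible components $X_i$ of $X$, with $X_i\cap\Sing X$
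playing the role of the singular set on $X_i$. We may therefore assume that $X$ has pure dimension $n$,
provided that we let $V^*$ mean $V\setminus S$ for an arbitrary nowhere dense analytic set
$S\supset\Sing X$. We do so from now on, and we abbreviate $\FF^q=\FF^{0,q}$, with $\FF^{-1}=0$.

Let $C^\infty_X$ be the sheaf of functions which are restrictions of smooth functions under local embeddings.
Their differentials are locally bounded with respect to $g$, so the $\FF^q$ are $C^\infty_X$-modules.
If $f\in\FF^q(V)$ has compact support, then multiplication by a cut-off function shows that the test
forms $f_j$ with $f_j\to f$ and $\dq f_j\to\dq_sf$ can be chosen with supports in a fixed compact subset of $V$.
Both sequences then converge in $L^2(V^*)$. Sections with compact support are tacitly extended by zero.

We shall twice use the following inequality. If $\tau<0$ is smooth and plurisubharmonic, then
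$\psi=-\log(-\tau)$ satisfies
\begin{equation}\label{eq:log}
i\partial\dq\psi=\frac{i\partial\dq\tau}{-\tau}+i\partial\psi\wedge\dq\psi\ \geq\ i\partial\psi\wedge\dq\psi .
\end{equation}

\subsection{The Dolbeault complex of the resolution}

Fix a Hermitian metric $\sigma$ on $M$. For $V\subset X$ open, let $\GG^q(V)$ be the space of
$(0,q)$-forms $a$ on the manifold $\pi^{-1}(V)$ such that $a$ and $\dq a$ are locally square-integrable.
The $\GG^q$ are sheaves of $C_X^\infty$-modules on $X$. By the Dolbeault theorem for
$L^2_{loc}$-forms on manifolds, and since $\pi$ is proper,
\begin{equation}\label{eq:dolbeault}
\begin{aligned}
H^q\big(\Gamma(V,\GG^*)\big)&=H^q\big(\pi^{-1}(V),\OO_M\big),\\
H^q\big(\Gamma_{cpt}(V,\GG^*)\big)&=H^q_{cpt}\big(\pi^{-1}(V),\OO_M\big).
\end{aligned}
\end{equation}
Choose a nowhere dense analytic set $S'\supset S$ such that $\pi$ is biholomorphic over
$X\setminus S'$, and put $E=\pi^{-1}(S')$. As $E$ and $S'$ are null sets, push-forward identifies
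measurable forms on $M$ with measurable forms on $X^*$.

\begin{lem}\label{lem:inclusion}
Push-forward maps locally square-integrable $(0,q)$-forms on $\pi^{-1}(V)$ continuously to
$L^{0,q}_{loc}(V)$, and it preserves $L^2$-norms if $q=n$. It makes $(\GG^*,\dq)$ a subcomplex of
$(\FF^*,\dq_s)$, with $\GG^n=\FF^n$.
\end{lem}

\begin{proof}
At a point of $M\setminus E$, take a $\sigma$-orthonormal coframe $e_1,\dots,e_n$ in which $\pi^*g$ is
diagonal, with eigenvalues $\lambda_1,\dots,\lambda_n$. For $a=\sum_{|J|=q}a_J\overline e_J$ we have
\[
|a|^2_g\,dV_g=\sum_{|J|=q}|a_J|^2\Big(\prod_{j\notin J}\lambda_j\Big)\,dV_\sigma .
\]
The $\lambda_j$ are locally bounded on $M$, and the product is empty if $q=n$. This proves the first assertion.

To obtain a subcomplex, it now suffices to approximate each $a\in\GG^q(V)$, together with $\dq a$, in
$L^2_{loc}(\pi^{-1}(V))$ by test forms on $\pi^{-1}(V)\setminus E$. By a partition of unity and mollification,
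we may assume that $a$ is smooth with compact support in a connected chart on which
$E\subset\{h=0\}$, where $h\not\equiv0$ is holomorphic and $|h|<1$. The function
$\psi=-\log(-\log|h|^2)$ is plurisubharmonic on the whole chart, so $i\partial\dq\psi$ has locally finite mass.
By \eqref{eq:log}, $|\dq\psi|^2$ is therefore integrable over $\supp a\setminus\{h=0\}$.
Let $\rho$ be a smooth function on $\mathbb R$ which is $0$ on $(-\infty,0]$ and $1$ on $[1,\infty)$.
The forms $a_j=\rho(\psi+j)\,a$ vanish near $E$, and by dominated convergence
\[
a_j\to a,\qquad \dq a_j=\rho(\psi+j)\,\dq a+\rho'(\psi+j)\,\dq\psi\wedge a\to\dq a\qquad\text{in }L^2 .
\]
Finally, $\GG^n(V)\subset\FF^n(V)\subset L^{0,n}_{loc}(V)=\GG^n(V)$.
\end{proof}

\subsection{Three classical theorems}\label{ssec:classical}

Below, $Y$ is a complex manifold of dimension $n$ with countable topology, and $\KK_Y$ is its
sheaf of holomorphic $n$-forms.

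\begin{thm}[H\"ormander, Demailly]\label{thm:hd}
Suppose that $Y$ admits a complete K\"ahler metric, and let $\varphi$ be a bounded, smooth, strictly
plurisubharmonic function on $Y$. Give $Y$ the possibly incomplete metric $i\partial\dq\varphi$.
Then every $\dq$-closed $L^2$-form of type $(n,r)$, $r\geq1$, equals $\dq u$ in the sense of
distributions for some $L^2$-form $u$.
\end{thm}

This is \cite[Th\'eor\`eme 4.1]{D1}, or \cite[Theorem VIII.6.1]{D2}, for the trivial line bundle with weight $e^{-\varphi}$.

\begin{thm}[Grauert--Riemenschneider, Takegoshi]\label{thm:gr}
If $U\subset X$ is open and Stein, then $H^r(\pi^{-1}(U),\KK_M)=0$ for all $r\geq1$.
\end{thm}

The usual statement is that $R^r\pi_*\KK_M=0$ for $r\geq1$ (\cite{GR}, \cite{T}; see also
\cite[Section 4]{R1} for non-K\"ahler $M$). Our version follows by the Leray spectral sequence and
Cartan's Theorem B, as $\pi_*\KK_M$ is coherent.

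\begin{thm}[Serre]\label{thm:serre}
Suppose that $H^r(Y,\KK_Y)=0$ for all $r\geq1$. Then $H^q_{cpt}(Y,\OO_Y)=0$ for $q<n$, and a class
$[b]\in H^n_{cpt}(Y,\OO_Y)$ is zero if $\int_Y b\wedge\alpha=0$ for all $\alpha\in\KK_Y(Y)$.
\end{thm}

This is a special case of \cite[Th\'eor\`eme 2]{S}: under the hypothesis, $\dq$ has closed range on smooth
$(n,*)$-forms, so $H^q_{cpt}(Y,\OO_Y)$ is the dual of $H^{n-q}(Y,\KK_Y)$.

\section{The $\dq_s$-equation with compact support}\label{sec:cpt}

\subsection{Solution on small balls}

Realize a neighborhood of a point of $X$ as a closed analytic subset of a domain $D\subset\C^N$,
with the point at the origin. Take $D$ so small that $g$ is induced by a metric on $D$ and that $S\cap D$
is the common zero set of functions $h_1,\dots,h_k\in\OO(D)$ with $\sum|h_j|^2<1/2$.
If $\{|z|\leq\varepsilon\}\subset D$, we call $U=X\cap\{|z|<\varepsilon\}$ a \emph{small ball}.
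Small balls are Stein and relatively compact, and they form a basis of the topology of $X$.

\begin{lem}\label{lem:ball}
Let $U$ be a small ball, $q<n$, and $f\in\Gamma_{cpt}(U,\FF^q)$ with $\dq_sf=0$.
Then $f=\dq_su$ for some $u\in\FF^{q-1}(X)$ with support in $\overline U$.
\end{lem}

\begin{proof}
On the manifold $U^*$, put
\[
\psi_1=-\log\Big(-\log\sum|h_j|^2\Big),\qquad \psi_2=-\log(\varepsilon^2-|z|^2).
\]
Then $\psi_2-\psi_1$ is an exhaustion function of $U^*$. By \eqref{eq:log}, it has bounded gradient for the
K\"ahler metric $i\partial\dq(|z|^2+\psi_1+\psi_2)$, so this metric is complete.
Hence Theorem \ref{thm:hd} applies to $U^*$ with $\varphi=|z|^2$, and the metric $i\partial\dq|z|^2$ defines
the same $L^2$-spaces $L^{p,q}(U^*)$ as $g$. If $T_r:L^{n,r}(U^*)\to L^{n,r+1}(U^*)$ denotes $\dq$
in the sense of distributions, we obtain $\im T_{r-1}=\ker T_r$ for all $r\geq1$.
In particular every $T_r$ has closed range, hence so has its Hilbert space adjoint, and
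\begin{equation}\label{eq:hilbert}
\ker T_{r-1}^*=(\im T_{r-1})^\perp=(\ker T_r)^\perp=\im T_r^*\qquad(r\geq1).
\end{equation}

Let $\hs$ be the conjugate-linear Hodge operator. By definition, $T_r$ is the adjoint of the operator
$-\hs\,\dq\,\hs$ on test forms. So $T_r^*=-\hs\,\dq_{min}\,\hs$, where $\dq_{min}$ is the
$L^2(U^*)$-closure of $\dq$ on test forms. As $f$ has compact support in $U$, we have $\dq_{min}f=0$.
Applying \eqref{eq:hilbert} with $r=n-q$ to $\hs f$, we find $u$ with $\dq_{min}u=f$.
This means that there are test forms $u_j$ on $U^*$ with $u_j\to u$ and $\dq u_j\to f$ in $L^2$.
The $u_j$ are also test forms on $X^*$. So the extension of $u$ by zero lies in $\FF^{q-1}(X)$ and solves $\dq_su=f$.
\end{proof}

\begin{prop}\label{prop:local}
Let $U$ be a small ball and $f\in\Gamma_{cpt}(U,\FF^q)$ with $\dq_sf\in\GG^{q+1}(U)$. Then
\[
f=a+\dq_su,
\]
where $a\in\Gamma_{cpt}(U,\GG^q)$, and $u\in\FF^{q-1}(X)$ has support in $\overline U$.
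\end{prop}

\begin{proof}
Since $\FF^n=\GG^n$, we may assume that $q<n$. The form $b=\dq_sf$ is a $\dq$-closed $L^2$-form with compact
support on $Y=\pi^{-1}(U)$. We claim that its class in $H^{q+1}_{cpt}(Y,\OO_Y)$ is zero.
By Theorem \ref{thm:gr}, we can apply Theorem \ref{thm:serre} to $Y$, and this settles the case $q+1<n$.

If $q+1=n$, choose test forms $f_j$ on $U^*$, supported in a fixed compact subset of $U$, with
$\dq f_j\to b$ in $L^2(U^*)$. These are $(0,n)$-forms, so $\dq\pi^*f_j\to b$ in $L^2(Y)$ by
Lemma \ref{lem:inclusion}. For $\alpha\in\KK_Y(Y)$, Stokes' theorem gives
\[
\int_Yb\wedge\alpha=\lim_j\int_Y d(\pi^*f_j\wedge\alpha)=0,
\]
and the claim follows from Theorem \ref{thm:serre} again.

By \eqref{eq:dolbeault}, there is thus $a\in\Gamma_{cpt}(U,\GG^q)$ with $\dq a=b$.
Now apply Lemma \ref{lem:ball} to $f-a$.
\end{proof}

\subsection{From small balls to open sets}

\begin{lem}\label{lem:glue}
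Let $(\QQ^*,d)$ be a bounded complex of sheaves on $X$ whose terms are $C^\infty_X$-modules and whose
differential is $\C$-linear. Suppose that, for every small ball $U$, each closed section with compact
support in $U$ is the differential of a global section with support in $\overline U$.
Then $\QQ^*$ is exact, and so are $\Gamma_{cpt}(V,\QQ^*)$ and $\Gamma(V,\QQ^*)$ for all open $V\subset X$.
\end{lem}

\begin{proof}
We first show, by descending induction on $q$, that $\Gamma_{cpt}(V,\QQ^*)$ is exact in degree $q$ for all open $V$.
This is trivial for large $q$. Assume that it holds in degree $q+1$.

Let $s\in\Gamma_{cpt}(W_1\cup W_2,\QQ^q)$ be closed, where $W_1,W_2$ are open. A partition of unity gives
$s=s_1+s_2$ with $s_i\in\Gamma_{cpt}(W_i,\QQ^q)$. The section $ds_1=-ds_2$ is closed and has compact support
in $W_1\cap W_2$. By the induction hypothesis, it equals $dt$ for some $t\in\Gamma_{cpt}(W_1\cap W_2,\QQ^q)$. Hence
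\[
s=(s_1-t)+(s_2+t)
\]
is a sum of \emph{closed} sections with compact support in $W_1$ and $W_2$, respectively.

Now let $s\in\Gamma_{cpt}(V,\QQ^q)$ be closed, and cover $\supp s$ by small balls $U_1,\dots,U_m$ with
$\overline U_i\subset V$. Repeating the splitting above, we write $s$ as a sum of closed sections with
compact support in the individual $U_i$. By assumption, each summand is exact in $\Gamma_{cpt}(V,\QQ^*)$.
This completes the induction.

For $x\in X$, taking germs gives a short exact sequence of complexes
\[
0\longrightarrow\Gamma_{cpt}(X\setminus\{x\},\QQ^*)\longrightarrow\Gamma_{cpt}(X,\QQ^*)
\longrightarrow\QQ^*_x\longrightarrow0,
\]
where surjectivity follows by using a cut-off function. The first two complexes are exact, hence so is the third.
Thus $\QQ^*$ is a bounded exact complex of fine sheaves, and therefore $\Gamma(V,\QQ^*)$ is exact as well.
\end{proof}

\section{The comparison theorem and rational singularities}\label{sec:proof}

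\subsection{Proof of Theorem \ref{thm:main}}

Put $\QQ^*=\FF^*/\GG^*$. As the $\GG^q$ are fine, the sequence of complexes
\begin{equation}\label{eq:ses}
0\longrightarrow\Gamma(V,\GG^*)\longrightarrow\Gamma(V,\FF^*)\longrightarrow\Gamma(V,\QQ^*)\longrightarrow0
\end{equation}
is exact for every open $V$. Cutting off shows that the same holds with compact supports.
A closed section of $\QQ^q$ with compact support in a small ball $U$ therefore lifts to some
$f\in\Gamma_{cpt}(U,\FF^q)$ with $\dq_sf\in\GG^{q+1}(U)$. So Proposition \ref{prop:local} says that $\QQ^*$
satisfies the hypothesis of Lemma \ref{lem:glue}. Hence $\Gamma(\Omega,\QQ^*)$ is exact, and
\eqref{eq:main} is bijective by \eqref{eq:ses} and \eqref{eq:dolbeault}.

The topologies are compared by the usual open mapping argument (cf.\ \cite[Lemma 1]{RR}).
The left-hand side of \eqref{eq:main} is topologized as a quotient of a Fr\'echet space $Z$ of cocycles.
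One may take closed $L^2_{loc}$-forms, closed smooth forms, or \v{C}ech cocycles of a locally finite Stein cover,
which are turned into forms by a partition of unity. In each case, by Lemma \ref{lem:inclusion}, \eqref{eq:main} is induced by a
continuous map $\iota:Z\to\ker\dq_s\subset L^{0,q}_{loc}(\Omega)$, and so it is continuous.
Give $\FF^{q-1}(\Omega)$ the graph topology. Then
\[
Z\times\FF^{q-1}(\Omega)\longrightarrow\ker\dq_s,\qquad(c,u)\longmapsto \iota(c)+\dq_su,
\]
is a continuous surjection of Fr\'echet spaces, hence open. Thus $\iota(O)+\im\dq_s$ is open in $\ker\dq_s$
for every open $O\subset Z$, which shows that \eqref{eq:main} is open. \qed

\medskip
Since $\Gamma_{cpt}(\Omega,\QQ^*)$ is exact too, the proof also gives an algebraic isomorphism
$H^q_{cpt}(\pi^{-1}(\Omega),\OO_M)\cong H^{0,q}_{s,cpt}(\Omega)$ for every open $\Omega$.

\subsection{Proofs of Corollaries \ref{cor:one} and \ref{cor:two}}

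As $\QQ^*$ is exact, we have $\mathcal H^q(\FF^*)=\mathcal H^q(\GG^*)=R^q\pi_*\OO_M$ by \eqref{eq:dolbeault}.
For $q=0$ this is $\pi_*\OO_M$, the sheaf of weakly holomorphic functions.
Consequently, the complex in Corollary \ref{cor:two} is exact at $x$ if and only if
$\OO_{X,x}=(\pi_*\OO_M)_x$, i.e.\ $x$ is normal, and $(R^q\pi_*\OO_M)_x=0$ for all $q>0$.
These conditions define a rational point. \qed

\subsection{A complement on $L^2$-Serre duality}

The duality theorem \cite[Theorem 1.4]{R3} was not needed above, but it is of independent interest.
The proof below is a condensed form of the argument of \cite{S} and \cite{R3}, and we claim no new idea in it.

Let $F\to X$ be a Hermitian holomorphic line bundle and $\Omega\subset X$ open. Write $\dq_w$ for $\dq$ in the sense of
distributions on $\Omega^*$, acting on $L^{p,q}_{loc}(\Omega,F)$, and define its cohomology groups as for $\dq_s$.
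The space $L^{p,q}_{cpt}(\Omega,F)$ is the locally convex inductive limit of the Hilbert spaces of $L^2$-forms supported in
a given compact subset of $\Omega$.

\begin{thm}[Ruppenthal]
Let $\{e,e'\}=\{w,s\}$. If $H^{p,q}_{e,loc}(\Omega,F)$ and $H^{p,q+1}_{e,loc}(\Omega,F)$ are Hausdorff,
then the pairing $\int_{\Omega^*}f\wedge v$ identifies each of the spaces $H^{p,q}_{e,loc}(\Omega,F)$ and
$H^{n-p,n-q}_{e',cpt}(\Omega,F^*)$ with the space of continuous linear functionals on the other.
\end{thm}

\begin{proof}
Put $A^r=L^{p,r}_{loc}(\Omega,F)$ and $A_r=L^{n-p,n-r}_{cpt}(\Omega,F^*)$.
A continuous functional on $A^r$ is bounded by the $L^2$-norm over one compact set, and a continuous functional
on $A_r$ is bounded on each of the defining Hilbert spaces. By the Riesz theorem, $A^r$ and $A_r$ are therefore dual to each other.

The transpose $P_r'$ of the closed, densely defined operator $P_r=\dq_e:A^r\to A^{r+1}$ is
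$\pm\dq_{e'}:A_{r+1}\to A_r$. For $e=s$ this is the definition of $\dq_w$, since test forms are dense in the
graph of $\dq_s$. Let $e=w$. Approximation by test forms with supports in a fixed compact set shows that $P_r'$ extends $\pm\dq_s$.
Conversely, let $v\in\Dom P_r'$. Testing against forms $f$ with $f,\dq_wf\in L^2(\Omega^*)$ shows that $\hs v$ lies in
the domain of the Hilbert space adjoint of the distributional $\dq$. As in the proof of Lemma \ref{lem:ball},
this means that $v\in\Dom\dq_{min}\subset\Dom\dq_s$.

Let $B=\im P_{q-1}$ and $Z=\ker P_q$, and let $\perp$ denote annihilators. By hypothesis, $B$ and $\im P_q$ are closed.
Clearly $\ker P_{q-1}'=B^\perp$ and $\im P_q'\subset Z^\perp$. If $v\in Z^\perp$, the functional
$P_qf\mapsto\int f\wedge v$ is well defined on the Fr\'echet space $\im P_q$, and it is continuous by the open mapping theorem.
A Hahn--Banach extension of it is an element $u\in A_{q+1}$ with $P_q'u=v$. So $\im P_q'=Z^\perp$, and the two
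cohomology groups are $Z/B$ and $B^\perp/Z^\perp$. As $B$ and $Z$ are closed, the Hahn--Banach theorem gives
$(Z/B)'=B^\perp/Z^\perp$ and $(B^\perp/Z^\perp)'=Z^{\perp\perp}/B^{\perp\perp}=Z/B$.
\end{proof}

\end{document}
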